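\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{problem}{Open Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rw}{\overline{w}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\attach}{\textsc{Attach}}

\title{Fully Dynamic Minimum Arborescence in Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give the first fully dynamic algorithm for the minimum-weight arborescence (directed minimum spanning tree) problem with truly subquadratic update time. For polynomially bounded integer weights, it outputs an exact optimum after every update in $O(n^{1.9999})$ worst-case time. It never errs, and the time bound holds with high probability against an adaptive adversary. Earlier dynamic algorithms were, in the worst case, no faster than running Edmonds' algorithm again.

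If the edges leaving each vertex carry at most $d$ distinct weights, we obtain a deterministic algorithm with $O(d^{0.057}n^{1.983})$ worst-case update time. Both algorithms allow one update to replace all edges entering a vertex, or to move the root.

We build on the low-congestion sparsification that van den Brand and Karczmarz used for unweighted distances. For general weights we also use the thin matrix product data structure of Alman and Vassilevska Williams.
\end{abstract}

\tableofcontents

\section{Introduction}

An \emph{arborescence} of a digraph with root $r$ is a spanning tree whose edges point away from $r$. Finding one of minimum weight is the directed counterpart of the minimum spanning tree problem. It was solved by Chu and Liu~\cite{CL65} and by Edmonds~\cite{Edm67}, and Edmonds' algorithm can be implemented in $O(m+n\log n)$ time~\cite{Tar77,CFM79,GGST86}. In the \emph{fully dynamic} version, edges are inserted, deleted and reweighted, and an optimum is required after each change. Rerunning the static algorithm costs $\Theta(n^2)$ per update in dense graphs, and this is the bound to beat.

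In undirected graphs it was beaten long ago. Sublinear update time goes back to Frederickson~\cite{Fre85}, sparsification removes the dependence on density~\cite{EGIN97}, and polylogarithmic bounds are known~\cite{HLT01,MGY26}. Nothing comparable is known for digraphs. Pollatos, Telelis and Zissimopoulos~\cite{PTZ06} described the dynamic problem as wide open in 2006. Their algorithm, revisited in~\cite{EFRRV23}, reuses the part of the previous run of Edmonds' algorithm that an update leaves intact. One update can invalidate almost the whole run, so the worst case remains quadratic. We know of no truly subquadratic bound even for weights in $\{0,1\}$.

\begin{problem}[cf.~\cite{PTZ06}]\label{prob}
Can a minimum-weight arborescence of a fully dynamic digraph be maintained in $O(n^{2-\epsilon})$ time per update, for a constant $\epsilon>0$?
\end{problem}

One reason for the lack of progress is that the problem contains shortest paths. Given nonnegative weights, add a zero-weight edge from $t$ to every vertex. A minimum arborescence rooted at $s$ then has weight equal to the $s\to t$ distance. By~\cite{RZ11,AV14}, a positive answer with truly subcubic preprocessing therefore gives a truly subcubic algorithm for all-pairs shortest paths (APSP), which was conjectured not to exist.

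Alman and Vassilevska Williams~\cite{AV26} recently refuted that conjecture. This removes the obstacle, but does not provide a dynamic algorithm. In this paper we give one, and so answer Open Problem~\ref{prob} affirmatively.

\subsection{Our results}

An \emph{update} either replaces the set of edges entering one vertex, together with their weights, or changes the root. Single-edge updates are a special case. Weights are integers of absolute value $n^{O(1)}$. To \emph{maintain} a minimum arborescence is to list its edges after each update, or to report that no arborescence exists.

\paragraph{General weights.} Our main result is the following.

\begin{theorem}\label{thm:main}
A minimum-weight arborescence of a fully dynamic digraph can be maintained in $O(n^{1.9999})$ worst-case time per update, after truly subcubic preprocessing. The output is always correct. The time bounds hold with high probability, also against an adaptive adversary.
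\end{theorem}

\paragraph{Few distinct weights.} The second result is deterministic and does not depend on~\cite{AV26}. It needs only ordinary fast matrix multiplication, with exponent $\omega$.

\begin{theorem}\label{thm:few}
Suppose that, at all times, the edges leaving any one vertex have at most $d$ distinct weights. Then a minimum-weight arborescence can be maintained deterministically in
\[
\Ot\Bigl(n^2\cdot\bigl(d^2/n^{3-\omega}\bigr)^{1/(71-15\omega)}\Bigr)
\]
worst-case time per update. For $\omega=2.372$ this is $O(d^{0.057}n^{1.983})$.
\end{theorem}

In particular, weights in $\{0,\dots,W\}$ can be handled in truly subquadratic time for $W\le n^{0.31}$. Both theorems extend to maximum-weight branchings: negate the weights and add a new root with a zero-weight edge to every vertex.

The saving in Theorem~\ref{thm:main} is very small, as is the saving for APSP in~\cite{AV26}. Neither theorem improves on recomputation in sparse graphs. We leave open whether Theorem~\ref{thm:main} can be derandomized.

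\subsection{Further related work}

Dahlmeier and Hershkowitz~\cite{DH25} study how many edges of an arborescence must change under insertions, rather than the time needed to find them. Fischer and Oshman~\cite{FO19} relate arborescences to shortest paths in distributed models. They use $O(\log n)$ shortest path computations, each on a graph reweighted and contracted according to the previous ones. One update can change these graphs almost everywhere, so that reduction does not carry over to the dynamic setting.

Dynamic determinants~\cite{San04,BNS19} and the matrix-tree theorem can decide whether an arborescence exists. Encoding weights in the exponent leads to polynomials of degree $\Omega(n)$ already for weights in $\{0,1\}$, and the update time becomes superquadratic. For exact distances in unweighted digraphs we refer to~\cite{BK23}.

\subsection{Technical ideas}

Our starting point is the single-source distance algorithm of van den Brand and Karczmarz~\cite{BK23}. They precompute a collection of few-hop paths in which no vertex is used too often, following~\cite{Tho05,ACK17,GW20}. An update then damages a small but unstructured set of pairs, and an algebraic data structure supplies the values for exactly these pairs. The damaged pairs, the congested vertices and a hitting set for the long paths define a graph of subquadratic size. A static algorithm is run on that graph.

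We arrange for the static algorithm to be Edmonds' algorithm. This takes two new steps.

First, we keep only the \emph{small} sets of Edmonds' dual solution. We show that the remaining problem depends only on the reduced distances between a sublinear number of terminals, and that an update creates few new terminals. Promoting updated vertices to terminals is familiar from dynamic Schur complements~\cite{DGGP19}.

Second, the path counting of~\cite{BK23} is unavailable for large weights. We bound congestion separately for each target vertex, and charge it to the last edge of a path. (Last-edge arguments are standard for fault-tolerant BFS structures~\cite{PP13}.) The resulting collection can be both built and repaired by evaluating single entries of a min-plus product with a few indices excluded. It needs no separate hitting set.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:outline} outlines the algorithm. Section~\ref{sec:dual} reduces the problem to distances between terminals. Section~\ref{sec:preserver} maintains a sparse subgraph preserving these distances. Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:few}. The algebraic data structures are constructed in Appendix~\ref{sec:algebraic}.

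\section{Preliminaries}\label{sec:prelim}

We use the word RAM with $O(\log n)$-bit words, and $\Ot$ hides polylogarithmic factors. We let $\omega\in[2,3)$ be any constant such that $n\times n$ matrices can be multiplied with $\Ot(n^\omega)$ operations; one may take $\omega=2.372$~\cite{ADVXXZ25}.

Let $V=\{0,\dots,n-1\}$. Every arborescence has $n-1$ edges, so we may shift the weights to be nonnegative. We give each absent edge one common weight, larger than $n$ times the upper bound on the true weights. An optimum uses such an edge only if the input has no arborescence. From now on $G$ is thus a complete digraph with nonnegative weights $w$, and an update reweights the edges entering one vertex or moves the root $r$.

An edge $uv$ \emph{enters} a set $S$ if $u\notin S$ and $v\in S$. For $T\subseteq V$, a path is \emph{$T$-free} if none of its internal vertices is in $T$. In a laminar family, the \emph{children} of a set are its maximal proper subsets in the family.

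We use two standard facts. A minimum arborescence of an $m$-edge digraph can be found in $O(m+n\log n)$ time~\cite{GGST86}. Also, the contraction stage of Edmonds' algorithm, run without a root until a single node remains, yields the following.

\begin{lemma}[\cite{Edm67,Tar77,CFM79}]\label{lem:edmonds}
In $O(n^2)$ time one can compute a laminar family $\cL^*$ containing $V$ and all singletons, and for every $S\in\cL^*\setminus\{V\}$ an integer $y_S\ge0$ and an edge $e_S$ entering $S$, such that:
\begin{enumerate}[(a)]
\item Every edge $e$ satisfies $\sum_{S:\,e\text{ enters }S}y_S\le w(e)$, and equality holds for the edges $e_S$.
\item The children of any non-singleton set can be ordered cyclically so that, for each child $S$, the tail of $e_S$ lies in the preceding child.
\end{enumerate}
\end{lemma}

\section{Technical outline}\label{sec:outline}

The algorithm has one parameter $h$, a small power of $n$. It works in phases. After each update it produces a subgraph with $O(n^2/h)$ edges that contains a minimum arborescence, and solves the problem on that subgraph from scratch.

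\subsection{Keeping the small dual sets}

The family $\cL^*$ is unstable, because a vertex may belong to $\Omega(n)$ of its sets. However, $n/h$ vertices suffice to hit all sets of size above $h$. We call these vertices \emph{terminals} and discard every set that contains one. The surviving sets form disjoint \emph{clusters} of size at most $h$. An update at $v$ concerns only the cluster of $v$, and we turn all vertices of that cluster into terminals. Hence the reduced weight of an edge does not change as long as its head is a non-terminal.

It remains to connect the terminals as cheaply as possible in the reduced weights. This looks like a Steiner problem, but each non-terminal can be reached from some terminal at no cost. We show that, as a consequence, sharing edges between paths gains nothing. Any subgraph preserving the distances between terminals is therefore good enough.

\subsection{Bounding congestion at each target}

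Fix a target $b$. To preserve distances it suffices to keep, for each terminal, the last edge of a shortest path to $b$. We run $h$ rounds of Bellman--Ford towards $b$ and group the computed paths by their last edge. Once a group has about $h^2/2$ members, we put its last edge into the subgraph and stop extending its paths. Only $O(n/h)$ groups fill up. The last edge of a long shortest path is kept automatically, since the suffixes of that path alone would fill its group.

A new terminal damages $O(h^3)$ of the paths to $b$. Each of them is recomputed by a single Bellman--Ford relaxation, and its new last edge is put into the subgraph. Recomputed paths are never extended. Thus the table from which a relaxation takes its minimum never changes its values. It only loses entries.

\subsection{Algebraic toolbox}

A relaxation takes $\Theta(n)$ time if done naively. We need to beat this by a polynomial factor, in the following sense.

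\begin{definition}
Let $A$ be an $N\times n$ matrix of nonnegative integers bounded by $n^{O(1)}$. A \emph{$\sigma$-fast oracle} for $A$ takes any $n\times n$ matrix $B$, whose entries are such integers or $\infty$, and preprocesses it in $\Ot(Nn^2/\sigma)$ time. Afterwards, given a row $a$, a column $b$ and a list $Z$ of indices, it finds an index $z\notin Z$ minimizing $A[a,z]+B[z,b]$ in $\Ot(n/\sigma+|Z|)$ time.
\end{definition}

The next two lemmas are proved in Appendix~\ref{sec:algebraic}.

\begin{lemma}\label{lem:oracle-general}
If $n^{0.99}\le N\le n$, then every $A$ has a randomized $n^{0.0017}$-fast oracle. Its answers are always correct. With high probability over the preprocessing, the time bound holds for all possible queries simultaneously.
\end{lemma}

\begin{lemma}\label{lem:oracle-few}
Suppose that $A[a,z]=A'[a,z]+\mu(z)$ except at $O(n/\sigma)$ given positions in each row, where $\mu$ is a given integer vector and every row of the given matrix $A'$ has at most $d$ distinct values. If $N\le n$ and $d^2\sigma^2\le N^{3-\omega}$, then $A$ has a deterministic $\sigma$-fast oracle.
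\end{lemma}

\section{Reducing arborescences to distances between terminals}\label{sec:dual}

Let $T\subseteq V$ be a set of terminals with $r\in T$.

\begin{definition}
A \emph{partial dual} for $T$ consists of a laminar family $\cL$ of sets of size at most $h$ whose union is $V\setminus T$, integers $y_S\ge0$ for $S\in\cL$, and a set $F$ of $O(n)$ edges with heads outside $T$. Define the \emph{reduced weights}
\[
\rw(e)=w(e)-\sum_{S\in\cL:\ e\text{ enters }S}y_S .
\]
We require the following.
\begin{enumerate}[(D1)]
\item $\rw(e)\ge0$ for all edges $e$, and $\rw(e)=0$ for all $e\in F$.
\item Every $S\in\cL$ induces a strongly connected subgraph of $(V,F)$.
\item Every vertex is reachable from $T$ in $(V,F)$.
\end{enumerate}
The maximal sets of $\cL$ are called \emph{clusters}.
\end{definition}

\begin{lemma}\label{lem:init}
In $O(n^2)$ time one can compute a set $T\ni r$ with $|T|\le n/h+1$ and a partial dual for $T$.
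\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:edmonds}. Let $T$ consist of $r$ and one vertex from each inclusion-minimal set of $\cL^*$ of size greater than $h$. These sets are disjoint, which gives the bound on $|T|$. Let $\cL$ consist of the sets of $\cL^*$ disjoint from $T$, with the same values $y_S$, and let $F=\{e_S:S\in\cL\}$. All sets of $\cL$ have size at most $h$. Moreover, $\cL$ contains every set of $\cL^*$ that is a subset of one of its members.

Dropping sets only increases reduced weights, so $\rw\ge0$. The tail of $e_S$ lies in the parent of $S$. Hence $e_S$ enters only subsets of $S$, and for $S\in\cL$ none of these was dropped. This proves (D1). Property (D2) follows from Lemma~\ref{lem:edmonds}(b) by induction on $|S|$.

For (D3), we show by induction on $|U|$ that if $U\in\cL^*$ meets $T$, then all of $U$ is reachable from $T$ in $(V,F)$. This is clear for singletons. Otherwise, at least one child of $U$ meets $T$, and the claim holds for all such children. Go around the cyclic order, starting from one of them. A child $S$ disjoint from $T$ is entered by $e_S\in F$ from the preceding child, and is strongly connected by (D2). So it is reachable too. Taking $U=V$ proves (D3).
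\end{proof}

To \emph{dissolve} a cluster $S$ is to add all its vertices to $T$, remove $S$ and its subsets from $\cL$, and remove from $F$ the edges with heads in $S$.

\begin{lemma}\label{lem:dissolve}
Dissolving a cluster, reweighting the edges entering a terminal, and moving the root to a terminal all preserve a partial dual. None of them changes the reduced weight of an edge whose head is a non-terminal afterwards.
\end{lemma}

\begin{proof}
An edge with its head in a cluster enters only sets of $\cL$ inside that cluster. An edge with its head in $T$ has reduced weight $w(e)\ge0$ and is not in $F$. This gives (D1) and the last claim. Dissolving a cluster does not affect (D2) for the other clusters. For (D3), take a path in the old $F$ from the old $T$ to any vertex. Its suffix starting at the last vertex of the new $T$ survives.
\end{proof}

\begin{lemma}\label{lem:certificate}
Fix a partial dual for $T$. Let $Y\supseteq F$ be a subgraph of $G$ in which the $\rw$-distance from any terminal to any other is the same as in $G$. Then $Y$ contains a minimum-weight arborescence of $G$.
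\end{lemma}

\begin{proof}
Let $A^*$ be a minimum arborescence of $G$ and put $y=\sum_{S\in\cL}y_S$. No set of $\cL$ contains $r$, so $A^*$ enters each of them. Hence
\begin{equation}\label{eq:lower}
w(A^*)\ge\rw(A^*)+y .
\end{equation}

\emph{Eliminating the non-terminals.} Let $\delta$ denote $\rw$-distances in $G$. View $A^*$ as an arborescence with edge costs $\delta$, of total cost at most $\rw(A^*)$. We remove its non-terminals one at a time without increasing the cost.

Let $z$ be a non-terminal. By (D1) and (D3) there is a terminal $p$ with $\delta(p,z)=0$, and so $\delta(p,x)\le\delta(z,x)$ for all $x$. There are two cases.
\begin{itemize}
\item If $p$ is not a descendant of $z$, delete $z$ and make $p$ the parent of all children of $z$.
\item Otherwise $p$ lies in the subtree of some child $x_0$ of $z$. Delete $z$, attach $x_0$ to the parent $u$ of $z$, and make $p$ the parent of all other children of $z$.
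\end{itemize}
In both cases we get an arborescence. Its cost has not increased, since $\delta(u,x_0)\le\delta(u,z)+\delta(z,x_0)$ in the second case. We end with an arborescence on $T$ of cost at most $\rw(A^*)$.

Replace each of its edges by a $\rw$-shortest path in $Y$, and add $F$. This gives a subgraph $Y'\subseteq Y$ with $\rw(Y')\le\rw(A^*)$. By (D3), every vertex is reachable from $r$ in $Y'$.

\emph{Entering each set once.} We grow an arborescence $A\subseteq Y'$ from $r$. Let $R$ be the set of vertices reached so far. Call $S\in\cL$ \emph{split} if it has vertices both inside and outside $R$. If no set is split, add any edge of $Y'$ leaving $R$. Otherwise take an inclusion-minimal split set $S$, and add an edge of $F$ from $S\cap R$ to $S\setminus R$. Such an edge exists by (D2), and by laminarity it enters only proper subsets of $S$.

In both cases the added edge enters no split set. Its head is outside $R$, so every set that it enters is disjoint from $R$. Consequently $A$ enters each set of $\cL$ exactly once. Using~\eqref{eq:lower},
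\[
w(A)=\rw(A)+y\le\rw(Y')+y\le\rw(A^*)+y\le w(A^*).\qedhere
\]
\end{proof}

\section{Maintaining a sparse distance preserver}\label{sec:preserver}

In this section the edge costs are fixed and only the terminal set grows. Let $c(u,v)$, for $u\ne v$, be positive integers bounded by $n^{O(1)}$, and put $c(u,u)=0$.

\begin{theorem}\label{thm:preserver}
Let $h$ be an integer with $2\le h\le n^{1/28}$, and let $N=\lceil n/h^{15}\rceil$. Assume that every $N$ rows of the matrix $n\cdot c$ have an $h^{13}$-fast oracle. Given $T\subseteq V$ of size $O(n/h)$, in $\Ot(n^3/h^{12})$ time one can build a data structure that supports $O(n/h^{10})$ insertions into $T$, each in $\Ot(n^2/h^2)$ worst-case time. It maintains a set $X$ of $O(n^2/h)$ edges such that:
\begin{enumerate}[(a)]
\item $X$ contains all edges with an endpoint in $T$.
\item For all $s\in T$ and $b\notin T$, $X$ contains a $T$-free $s\to b$ path whose cost is minimum among all $T$-free $s\to b$ paths.
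\end{enumerate}
\end{theorem}

We keep a separate structure for each target $b\notin T$, and drop it if $b$ becomes a terminal. We first describe it for a fixed $b$. Let $T_0$ be the initial terminal set and put $\tau=h(h+1)/2$.

\paragraph{Routes.} A \emph{route} from $a$ with $j\ge1$ steps is a sequence $(a_j,\dots,a_1,b)$ with $a_j=a$ and all $a_i\ne b$. Vertices may repeat, also consecutively. The route is \emph{clean} if $a_{j-1},\dots,a_1\notin T$. Its \emph{gate} is $a_1$, and its \emph{key} is
\[
n\cdot\Bigl(c(a_1,b)+\sum_{i=2}^{j}c(a_i,a_{i-1})\Bigr)+a_1 .
\]
Keys order routes by cost and break ties by gate. In particular, routes with equal keys have the same gate. Prepending a vertex $a'$ to a route from $a$ adds $n\cdot c(a',a)$ to its key.

\paragraph{The forest.} There is a \emph{node} $(a,j)$ for all $a\notin T_0\cup\{b\}$ and $1\le j\le h$, and a node $(a,h)$ for all $a\in T_0$. A node $(a,j)$ is either \emph{void} or represents a route from $a$ with $j$ steps, whose key we denote by $\key(a,j)$.

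The node $(x,1)$ represents $(x,b)$. A non-void node $(a,j)$ with $j\ge2$ has a parent $(z,j-1)$, and represents the parent's route with $a$ prepended. So the non-void nodes with gate $x$ form a tree rooted at $(x,1)$, which we call \emph{tree $x$}.

Each tree is initially \emph{open}. It may later be \emph{closed}, and is never reopened. Closing tree $x$ adds the edge $xb$ to $X$. The set $X$ consists of these edges, over all targets, and of the edges with an endpoint in $T$. Nodes receive their parents through one operation.

\begin{quote}
$\attach(a,j)$: Among the nodes $(z,j-1)$ in open trees, choose one minimizing $n\cdot c(a,z)+\key(z,j-1)$ and make it the parent of $(a,j)$. If there is none, make $(a,j)$ void. Close the tree receiving $(a,j)$ if it now has $\tau$ nodes, or if $a\in T$, or if the initialization is over.
\end{quote}

\paragraph{Initialization.} Create the roots. Then, for $j=2,\dots,h$ in this order, call $\attach(a,j)$ for all nodes $(a,j)$.

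\paragraph{Inserting a terminal $v$.} Close the at most $h$ trees that contain a node $(v,j)$. Detach all proper descendants of these nodes, and then call $\attach$ on each detached node.

\medskip
A closed tree receives no nodes, so no tree ever has more than $\tau$ nodes. An insertion therefore causes at most $h\tau$ calls to $\attach$ and closes at most $h+h\tau$ trees.

\begin{lemma}\label{lem:invariants}
After the initialization and after each insertion, the following hold.
\begin{enumerate}[(I1)]
\item A node $(z,j)$ in an open tree has $z\notin T$, and has not changed since it was first placed.
\item Every non-void node represents a clean route.
\item If $(a,j)$ is a node and $(z,j-1)$ is in an open tree, then $(a,j)$ is non-void and
$\key(a,j)\le n\cdot c(a,z)+\key(z,j-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A tree is closed when it receives a node of a terminal, when it receives a reattached node, and when the vertex of one of its nodes becomes a terminal. Nodes are detached only from closed trees. This proves (I1).

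By (I1), which holds at every call to $\attach$, the chosen parent belongs to a non-terminal. All ancestors of that parent lie in the same open tree, so they belong to non-terminals as well. Hence the new route is clean. When $v$ is inserted, the routes that stop being clean are those of proper descendants of nodes $(v,j)$, and all of them are replaced. This proves (I2).

For (I3), consider the last call to $\attach(a,j)$. Level $j-1$ is initialized before level $j$. So by (I1), the node $(z,j-1)$ was already present, with the same key. Its tree was open, since trees do not reopen. Thus it was a candidate in that call.
\end{proof}

\begin{lemma}\label{lem:last}
For all $s\in T$ and $b\notin T$, some minimum-cost $T$-free $s\to b$ path has its last edge in $X$.
\end{lemma}

\begin{proof}
Take a clean route $P=(a_m,\dots,a_1,b)$ from $s=a_m$ with minimum key and, subject to that, with fewest steps. Cutting out the part between two occurrences of a vertex keeps the gate and does not increase the cost. So $P$ is a simple path, and it is a minimum-cost $T$-free path. If $m=1$, its only edge has an endpoint in $T$ and we are done.

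Let $m\ge2$, and suppose for contradiction that tree $a_1$ is open. Let $k_i$ be the key of the suffix $(a_i,\dots,a_1,b)$. No clean route from $a_i$ has a smaller key, since substituting it would improve $P$. We claim that
\begin{equation}\label{eq:claim}
\key(a_i,j)=k_i\qquad\text{for all }1\le i\le j\le h\text{ with }i<m.
\end{equation}
These nodes exist because $a_i\notin T$. Whenever the equality holds, the node has gate $a_1$, and so lies in the open tree $a_1$.

We use induction on $j$. The case $j=1$ holds by definition. For $j\ge2$, apply (I3) to $(a_i,j)$, with $z=a_i$ if $i<j$ and with $z=a_{i-1}$ if $i=j$. Either way we get $\key(a_i,j)\le k_i$. The reverse inequality follows from (I2). This proves~\eqref{eq:claim}.

If $m>h$, then~\eqref{eq:claim} exhibits $h(h+1)/2=\tau$ distinct nodes in tree $a_1$. That tree would have been closed, a contradiction.

If $m\le h$, then~\eqref{eq:claim} applies to $(a_{m-1},h-1)$. Now (I3) and (I2) give $\key(s,h)=k_m$. So the node $(s,h)$ lies in the open tree $a_1$, contradicting (I1).

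Hence tree $a_1$ is closed, and $a_1b\in X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:preserver}]
Item (a) holds by definition. For (b), fix $s$ and use induction on the minimum cost of a $T$-free $s\to b$ path. Lemma~\ref{lem:last} gives such a path with last edge $xb\in X$. If $x=s$, we are done. Otherwise $x\notin T$, and the prefix ending at $x$ is strictly cheaper, because costs are positive. By induction $X$ contains a $T$-free $s\to x$ path that costs no more than this prefix. Appending $xb$ proves (b).

\emph{Size.} Fix a target. The initialization places at most $nh$ nodes, so at most $nh/\tau\le2n/h$ trees are closed for being full. At most $|T_0|$ more are closed by nodes of terminals. All the insertions together close
\begin{equation}\label{eq:closed}
O(n/h^{10})\cdot(h+h\tau)=O(n/h^7)
\end{equation}
trees. Since $|T|=O(n/h)$ throughout, $|X|=O(n^2/h)$.

\emph{Implementing $\attach$.} Split $V$ into $O(n/N)$ blocks of $N$ rows, padding the last one. An oracle for a block and a level $j$ uses the corresponding rows of $n\cdot c$ as $A$. The entry $B[z,b]$ is the key of $(z,j-1)$ in the forest of target $b$ if that node is in an open tree when the oracle is built, and is $\infty$ otherwise.

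For each $b$ we keep the list $Z$ of those $z$ whose node $(z,j-1)$ has had its tree closed since then. Closing a tree adds at most $\tau$ items to these lists. By (I1), the finite entries of column $b$ outside $Z$ are exactly the current candidates, with their current keys. So a call to $\attach$ is one oracle query.

\emph{Initialization time.} We treat all targets together, level by level, and within a level block by block. Just before a block is processed, we build its oracle. The block makes at most $N$ calls per target, each closing at most one tree. Hence $|Z|\le N\tau=O(n/h^{13})$, and a call takes $\Ot(n/h^{13})$ time.

One level thus costs $O(n/N)\cdot\Ot(Nn^2/h^{13})$ for the oracles and $n^2\cdot\Ot(n/h^{13})$ for the calls. Writing down $B$ is included, as $N\ge h^{13}$. Over all levels this is $\Ot(n^3/h^{12})$. At the end we build a fresh oracle for every block and level, within the same bound. These oracles serve all insertions.

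\emph{Insertion time.} By~\eqref{eq:closed}, each list has size $O(\tau n/h^7)=O(n/h^5)$ throughout. For one target, the nodes to detach are found by scanning $h$ trees of size at most $\tau$. An insertion makes $O(h^3)$ calls for each of at most $n$ targets, and each call costs $\Ot(n/h^5)$. The total is $\Ot(n^2/h^2)$.
\end{proof}

\section{Fully dynamic minimum arborescence}\label{sec:main}

Let $h$ be an integer with $2\le h\le n^{1/28}$, to be fixed below, and let $\Delta=2\lceil n/h^{11}\rceil$. We first describe a phase, which handles up to $2\Delta$ updates. For now we assume the oracles required by Theorem~\ref{thm:preserver}.

\paragraph{Starting a phase.} Compute $T$ and a partial dual by Lemma~\ref{lem:init}. Let $\rw_0$ be the reduced weights at this moment. Build the data structure of Theorem~\ref{thm:preserver} for $T$ and the costs
\[
c(u,v)=n\cdot\rw_0(uv)+1\qquad(u\ne v).
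\]
This takes $\Ot(n^3/h^{12})$ time.

\paragraph{Processing an update.} Let $v$ be the vertex whose entering edges change, or the new root.
\begin{enumerate}
\item If $v\notin T$, dissolve its cluster, and insert the at most $h$ new terminals into the data structure of Theorem~\ref{thm:preserver}.
\item Apply the update to $G$.
\item Run the static algorithm on $X\cup F$ with the current weights $w$, and output the result.
\end{enumerate}
A phase makes at most $2\Delta h=O(n/h^{10})$ insertions, as Theorem~\ref{thm:preserver} requires. The first step takes $h\cdot\Ot(n^2/h^2)$ time, and the third takes $\Ot(n^2/h)$ time.

\begin{lemma}\label{lem:correct}
After every update, $X\cup F$ contains a minimum-weight arborescence of $G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dissolve} we hold a partial dual for the current $T$, $w$ and $r$. By Lemma~\ref{lem:certificate}, it suffices to show that $X$ preserves the $\rw$-distances between terminals.

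Cut a shortest path between two terminals at its internal terminals, and consider one piece. Its last edge enters a terminal, so it is in $X$. The rest of the piece is either empty or a $T$-free path $P$ from some $s\in T$ to some $b\notin T$. In the latter case, $X$ contains a $T$-free $s\to b$ path $P'$ with $c(P')\le c(P)$.

All edges of $P$ and $P'$ have non-terminal heads, so $\rw=\rw_0$ on them by Lemma~\ref{lem:dissolve}. Therefore $n\,\rw(P')\le c(P')\le c(P)<n\,(\rw(P)+1)$, where we used that $P$ has fewer than $n$ edges. By integrality, $\rw(P')\le\rw(P)$. Replacing $P$ by $P'$ in every piece gives a walk in $X$ that is no longer than the original path.
\end{proof}

\paragraph{Deamortization.} We use the usual overlapping of phases~\cite{Tho05,ACK17}. Every $\Delta$ updates, a new phase is started on the graph as it is at that moment. Its initialization is spread over the next $\Delta/2$ updates, which are queued. During the following $\Delta/2$ updates it catches up, by processing two updates at a time. It then supplies the output for $\Delta$ updates and is discarded. The first phase is built during preprocessing and supplies the first $2\Delta$ outputs.

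Each phase sees at most $2\Delta$ updates, and $O(1)$ phases are active at any time. The worst-case update time is
\[
\Ot\left(\frac{n^3}{h^{12}\Delta}+\frac{n^2}{h}\right)=\Ot\left(\frac{n^2}{h}\right).
\]

\paragraph{Choosing the parameter.} It remains to supply $h^{13}$-fast oracles for $N=\lceil n/h^{15}\rceil$ rows. If a choice below gives $h<2$, we simply recompute from scratch, which meets the claimed bound.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $h=\lfloor n^{0.00013}\rfloor$. Then $h^{13}\le n^{0.0017}$ and $N\ge n^{0.99}$, so Lemma~\ref{lem:oracle-general} applies. The update time is $\Ot(n^{1.99987})$, and the preprocessing time is $\Ot(n^3/h^{12})$.

Each oracle draws fresh random bits after its matrices are fixed, and is then fast on all possible queries with high probability. The bound therefore holds against an adaptive adversary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
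Consider the partial dual at the start of a phase, and let $\lambda(z)=\sum_{S\in\cL:\,z\in S}y_S$. If $z\ne a$ and the two vertices are not in a common cluster, then $az$ enters every set containing $z$. In that case
\[
n\cdot c(a,z)=n^2\,w(az)+\bigl(n-n^2\lambda(z)\bigr).
\]
This is the form required by Lemma~\ref{lem:oracle-few}, with at most $h$ exceptions per row. Counting the weight of absent edges, each row has at most $d+1$ distinct values of $w$.

With $\sigma=h^{13}$, the condition of that lemma holds if $(d+1)^2h^{26}\le(n/h^{15})^{3-\omega}$. So we take
\[
h=\Bigl\lfloor\bigl(n^{3-\omega}/(d+1)^2\bigr)^{1/(71-15\omega)}\Bigr\rfloor\le n^{1/41},
\]
which gives the stated bound. For $\omega=2.372$ we have $71-15\omega=35.42$. Finally, $0.628/35.42>0.0177$ and $2/35.42<0.057$.
\end{proof}

\appendix

\section{Algebraic data structures}\label{sec:algebraic}

Both oracles work with \emph{counts} of indices, from which an excluded index can be subtracted in constant time. We replace $\infty$ by a polynomially bounded integer exceeding every finite sum $A[a,z]+B[z,b]$, so an infinite minimum can be recognized from its value. We may assume that $Z$ has no repetitions and is not the whole index set. At the start of a query we mark $Z$ in a bit array, and we unmark it at the end.

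\subsection{General weights (Lemma~\ref{lem:oracle-general})}

We use the following result as a black box.

\begin{theorem}[{\cite[Theorem~3]{AV26}}]\label{thm:av}
Let $N\ge D^{18}$, and let $P\in\mathbb{Z}^{N\times D}$ and $Q\in\mathbb{Z}^{D\times N}$ have entries of absolute value $N^{O(1)}$. After $O(N^2/D^{0.063})$ deterministic preprocessing time, any single entry of $PQ$ can be computed deterministically in $O(D^{0.437})$ time.
\end{theorem}

The reduction below adapts known static ones. Passing from minima to exact sums follows~\cite{VW13}, and grouping the indices and hashing modulo a prime follows~\cite{VX20,AV26}.

\begin{proof}[Proof of Lemma~\ref{lem:oracle-general}]
Split the columns of $B$ into $O(n/N)$ blocks of $N$ columns, padding the last one. It suffices to preprocess one block in $\Ot(N^2n/\sigma)$ time. Set
\[
\sigma=n^{0.0017},\qquad D=\lfloor n^{0.055}\rfloor,\qquad g=\bigl\lfloor\sqrt{D/(2\sigma)}\bigr\rfloor=\Theta(n^{0.02665}).
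\]
Then $N\ge D^{18}$, $D^{0.063}=\Omega(\sigma^2)$ and $D^{0.437}=O(g/\sigma)$.

\emph{From minima to exact sums.} For a query $(a,b,Z)$ and a scale $k\ge0$, put
\[
v_k(z)=\lfloor A[a,z]/2^k\rfloor+\lfloor B[z,b]/2^k\rfloor,\qquad m_k=\min_{z\notin Z}v_k(z).
\]
We have $m_k=0$ for some $k=O(\log n)$ known in advance. Also $2v_{k+1}(z)\le v_k(z)\le2v_{k+1}(z)+2$, and so $m_k\in\{2m_{k+1},2m_{k+1}+1,2m_{k+1}+2\}$. Thus $m_0$ and an index attaining it can be found with $O(\log n)$ \emph{tests} of the following form: given $k$ and an integer $m\le n^{O(1)}$, find $z\notin Z$ with $v_k(z)=m$, or report that there is none.

\emph{Preprocessing.} Partition the $n$ indices into $O(n/g)$ groups of size at most $g$. Choose a uniformly random prime $p\in[g\sigma,2g\sigma]$. For each scale $k$, group $I$ and residue $\rho\in\mathbb{Z}_p$, define $0/1$ matrices with inner index $(z,\alpha)\in I\times\mathbb{Z}_p$ by
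\begin{align*}
P[a,(z,\alpha)]=1&\iff\lfloor A[a,z]/2^k\rfloor\equiv\alpha\pmod p,\\
Q[(z,\alpha),b]=1&\iff\lfloor B[z,b]/2^k\rfloor\equiv\rho-\alpha\pmod p.
\end{align*}
The entry $(PQ)[a,b]$ counts the indices $z\in I$ with $v_k(z)\equiv\rho\pmod p$. The inner dimension is at most $gp\le D$. We pad it to $D$ and apply Theorem~\ref{thm:av}. There are $\Ot(np/g)=\Ot(n\sigma)$ instances, so the total time is $\Ot(n\sigma\cdot N^2/\sigma^2)=\Ot(N^2n/\sigma)$.

\emph{A test.} Take $\rho=m\bmod p$ and obtain the count of every group, in $O((n/g)\cdot D^{0.437})=O(n/\sigma)$ time. For each $z\in Z$ with $v_k(z)\equiv m\pmod p$, decrement the count of its group. Then scan the groups whose count is still positive, stopping at the first $z\notin Z$ with $v_k(z)=m$. The answer is correct for every $p$.

Call $z$ a \emph{false positive} if $v_k(z)\equiv m\pmod p$ but $v_k(z)\ne m$. Every scanned group, except possibly the last, contains a false positive. With $f$ false positives, the test therefore takes $O(n/\sigma+|Z|+g(f+1))$ time.

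The number $f$ depends on $p$ and $(a,b,k,m)$, but not on $Z$. A nonzero integer of absolute value $n^{O(1)}$ has $O(1)$ prime divisors in $[g\sigma,2g\sigma]$, and this interval contains $\Omega(g\sigma/\log n)$ primes. So $\mathbb{E}[f]=O(n\log n/(g\sigma))$. By Markov's inequality, $gf=\Ot(n/\sigma)$ with probability at least $1/2$.

\emph{All queries at once.} Repeat the preprocessing with $\Theta(\log n)$ independent primes. Run each test for all of them in an interleaved fashion, and stop when one run finishes. There are only $n^{O(1)}$ tuples $(a,b,k,m)$. By a union bound, with high probability every tuple has a prime for which $gf=\Ot(n/\sigma)$. In that event every query takes $\Ot(n/\sigma+|Z|)$ time.
\end{proof}

\subsection{Few distinct weights (Lemma~\ref{lem:oracle-few})}

Here we sort each column into buckets, as in the static algorithms for bottleneck and node-weighted paths~\cite{VWY09,Cha10}.

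\begin{proof}[Proof of Lemma~\ref{lem:oracle-few}]
Let $K=\lceil d\sigma\rceil$. For each column $b$, sort the indices $z$ by $\mu(z)+B[z,b]$, and cut the sorted list into $K$ consecutive buckets of size $O(n/K)$. For $i\le d$ and $\kappa\le K$, define $0/1$ matrices as follows. Let $A_i[a,z]=1$ if $(a,z)$ is not an exception and $A'[a,z]$ is the $i$-th distinct value of row $a$. Let $B_\kappa[z,b]=1$ if $z$ lies in bucket $\kappa$ of column $b$.

Compute all $dK$ integer products $A_iB_\kappa$. Splitting them into $N\times N$ blocks, this takes time
\[
\Ot\bigl(dK\cdot(n/N)^2N^\omega\bigr)=\Ot\bigl(d^2\sigma\,n^2N^{\omega-2}\bigr)=\Ot(Nn^2/\sigma).
\]

For a query $(a,b,Z)$, copy the $dK$ counts $(A_iB_\kappa)[a,b]$. Each $z\in Z$ contributes to at most one of them, which we decrement. For each $i$, find the first bucket whose count is still positive, if there is one. Scan it for the first $z\notin Z$ with $A_i[a,z]=1$. This index minimizes $A[a,z]+B[z,b]$ among all $z\notin Z$ with $A_i[a,z]=1$, because $A'[a,z]$ is constant on them.

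Return the best of these at most $d$ indices and of the exceptions of row $a$ outside $Z$. The time is $O(dK+|Z|+dn/K+n/\sigma)$. This is $O(n/\sigma+|Z|)$, since $d^2\sigma^2\le N^{3-\omega}\le n$.
\end{proof}

\end{document}
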